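# A short self-contained proof of the characterization of composition operators on the algebra of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras, Gómez-Cabello and Rodríguez-Piazza characterized the bounded composition operators on the algebra of Dirichlet series that are uniformly continuous on the right half-plane. Their proof relies on the Gordon–Hedenmalm structure theorem, Bayart's theorem on $\mathcal H^\infty$, and the density of Dirichlet polynomials. We give a short proof of the full theorem that assumes none of these. It uses one contour integral, a long division, and the intermediate value theorem.

## 1. The theorem

Write $\sigma=\operatorname{Re}s$, $\mathbb C_\theta=\{\sigma>\theta\}$, $\mathbb C_+=\mathbb C_0$ and $\mathbb N=\{1,2,\dots\}$. We use the following classes.

- $\mathcal D$ consists of the functions that are holomorphic on a right half-plane and equal a convergent Dirichlet series $\sum_{n\ge1} a_nn^{-s}$ on a possibly smaller one.
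- $\mathcal A$ consists of the Dirichlet series that converge on $\mathbb C_+$ to a uniformly continuous function. It carries the supremum norm.
- $\mathcal G_\infty$ consists of the holomorphic maps $\Phi:\mathbb C_+\to\mathbb C_+$ of the form $\Phi(s)=cs+\varphi(s)$, with $c\in\mathbb N\cup\{0\}$ and $\varphi\in\mathcal D$.
- $\mathcal G_{\mathcal A}$ consists of the $\Phi\in\mathcal G_\infty$ that are uniformly continuous on $A_M=\{s\in\mathbb C_+:\operatorname{Re}\Phi(s)<M\}$ for every $M>0$.

**Theorem** ([CGR, Theorems 1.3 and 2.13]). *For a holomorphic map $\Phi:\mathbb C_+\to\mathbb C_+$, the following are equivalent.*

- (a) *$C_\Phi f=f\circ\Phi$ defines a bounded operator on $\mathcal A$.*
- (b) *$\Phi\in\mathcal G_{\mathcal A}$.*
- (c) *$n^{-\Phi}\in\mathcal A$ for all $n\in\mathbb N$.*
- (d) *$\Phi\in\mathcal G_\infty$, and $n^{-\Phi}\in\mathcal A$ for all $n\in\mathbb N$.*
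- (e) *$\Phi\in\mathcal G_\infty$, and $n^{-\Phi}\in\mathcal A$ for some integer $n\ge2$.*

### Previous work

The only proof I know of is the one in [CGR]. It quotes three theorems.

1. **The structure theorem** of Gordon and Hedenmalm [GH, Theorem A], in the form given in [BCGMS, §2]: if every $n^{-\Phi}$ lies in $\mathcal D$, then $\Phi\in\mathcal G_\infty$. Its proof takes logarithms, expands them in generalized Dirichlet series indexed by rational numbers, and compares the expansions.
2. **Bayart's theorem** [Ba]: $\mathcal G_\infty$ is the class of symbols acting on the space $\mathcal H^\infty$ of Dirichlet series bounded on $\mathbb C_+$. The detailed proof in [BCGMS, §2] uses the converse of the structure theorem, a mapping property of symbols, coefficient estimates, and Bohr's theorem [Bo].
3. **The approximation theorem** of Aron, Bayart, Gauthier, Maestre and Nestoridis [ABGMN]: $\mathcal A$ is the uniform closure of the Dirichlet polynomials.

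To these, [CGR] adds two arguments about uniform continuity, each with three cases.

Andersson [An] has since proved an analogue for analytic almost periodic functions. All nonnegative real frequencies are allowed there, so the integrality assertions of the Theorem do not arise. The comparison below is with [CGR].

### What is new

The statement is unchanged. The contribution is a proof that quotes nothing beyond first-course real and complex analysis.

- **Necessity becomes a long division.** We differentiate $n^{-\Phi}$ instead of taking its logarithm. This gives a linear equation for $\Phi'$, whose terms can be read off one at a time. No generalized Dirichlet series occur.
- **Sufficiency is proved directly for each $f\in\mathcal A$.** Neither the density of polynomials nor the completeness of any space is needed.
- **One lemma handles convergence in both directions.** It is a form of Bohr's theorem that assumes only an asymptotic expansion, and we prove it in full.
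- **The continuity arguments have no cases.** As in [CGR], we move along a segment, but we stop at a point where the increment has modulus exactly $\varepsilon$.

## 2. A convergence lemma

Unless stated otherwise, limits and the symbols $O$, $o$, $\sim$ refer to $\sigma\to+\infty$, uniformly in $\operatorname{Im}s$. Implied constants may depend on $N$.

A Dirichlet series that converges at one point converges absolutely on a half-plane. Hence $\mathcal D$ is closed under sums, products and differentiation, and every $f=\sum a_nn^{-s}\in\mathcal D$ satisfies

$$
f(s)-\sum_{n\le N}a_nn^{-s}=O\big((N+1)^{-\sigma}\big). \tag{1}
$$

In particular $f\to a_1$. If $f\not\equiv0$, then $f$ has a *leading term*: $f\sim a_mm^{-s}$, where $m$ is the least index with $a_m\ne0$.

Every $f\in\mathcal A$ is bounded. Indeed, it is bounded on some half-plane by (1). That half-plane can be reached from any point of $\mathbb C_+$ in a bounded number of steps, on each of which $f$ changes by at most $1$.

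**Lemma.** *Let $f$ be holomorphic on a right half-plane. Suppose that for every $N\in\mathbb N$ there is $f_N\in\mathcal D$ with $f-f_N=O(N^{-\sigma})$. Then $f\in\mathcal D$, and its Dirichlet series converges to $f$ on every half-plane $\mathbb C_\theta$ on which $f$ is holomorphic and bounded.*

*Proof.* Truncating $f_{N+1}$ gives $S_N(s)=\sum_{n\le N}a_nn^{-s}$ with

$$
R_N:=f-S_N=O\big((N+1)^{-\sigma}\big). \tag{2}
$$

The $a_n$ do not depend on $N$, since $S_{N+1}-S_N=O((N+1)^{-\sigma})$. The case $N=1$ shows that $f$ is bounded on some half-plane. So it suffices to assume that $f$ is holomorphic with $|f|\le B$ on $\mathbb C_\theta$, fix $s\in\mathbb C_\theta$, and prove that $R_N(s)\to0$ as $N\to\infty$.

Choose $0<\eta<1$ with $\sigma-2\eta>\theta$. Let $L$ be the line $\operatorname{Re}z=-2\eta$, oriented downwards, and put

$$
h=\log\Big(1+\frac1N\Big),\qquad K(z)=\frac{(N+1)^z-N^z}{hz^2}=N^z\,\frac{e^{hz}-1}{hz^2}.
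$$

The only pole of $K$ is a simple pole at $0$, with residue $1$. For fixed $N$ and $|z|\to\infty$, we have:

- $S_N(s+z)K(z)=O(|z|^{-2})$ on and to the left of $L$, since $S_N$ involves only indices $n\le N$;
- $R_N(s+z)K(z)=O(|z|^{-2})$ on and to the right of $L$, by (2) and the boundedness of $R_N$ on $\mathbb C_\theta$.

Close the contour to the left for $S_N$ and to the right for $R_N$. Adding the results gives

$$
R_N(s)=\frac1{2\pi i}\int_L f(s+z)K(z)\,dz .
$$

On $L$ we have $|e^{hz}-1|\le\min(2,h|z|)\le2(h|z|)^{1-\eta}$. Since $1/h\le2N$, it follows that $|K(z)|\le4N^{-\eta}|z|^{-1-\eta}$ there. Therefore

$$
|R_N(s)|\le BN^{-\eta}\int_L\frac{|dz|}{|z|^{1+\eta}}\longrightarrow0\qquad(N\to\infty).\qquad\blacksquare
$$

## 3. Proof of the Theorem

We prove (a) ⇒ (c) ⇒ (d) ⇒ (e) ⇒ (b) ⇒ (a). The implication (a) ⇒ (c) holds because $n^{-s}\in\mathcal A$, and (d) ⇒ (e) is trivial.

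### (c) ⇒ (d)

For $n\ge2$, the function $g_n=n^{-\Phi}\in\mathcal D$ has no zeros and satisfies

$$
g_n\Phi'=-\frac{g_n'}{\log n}\in\mathcal D. \tag{3}
$$

*The integer $c$.* Let $b_nm_n^{-s}$ be the leading term of $g_n$. Then $m_n^sg_n\to b_n$ and $m_n^sg_n'\to-b_n\log m_n$, so (3) gives $\Phi'\to\log m_n/\log n$. This limit $c\ge0$ cannot depend on $n$. Thus $n^c=m_n$ is an integer for every $n\ge2$.

Fix an integer $k>c$. The $k$-th forward difference of the sequence $(n^c)$ is

$$
c(c-1)\cdots(c-k+1)\int_{[0,1]^k}(n+x_1+\dots+x_k)^{c-k}\,dx .
$$

It is an integer and tends to $0$ as $n\to\infty$, so it vanishes for large $n$. The integral is positive, so $c\in\{0,1,\dots,k-1\}$.

*Long division.* Let $P$ be a Dirichlet polynomial with $\Phi'-P\not\equiv0$. By (3), $g_n(\Phi'-P)$ is a nonzero element of $\mathcal D$. Let $j_n$ be the index of its leading term. Dividing by $g_n\sim b_n(n^c)^{-s}$ gives

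$$
\Phi'-P\sim\beta r^{-s},\qquad \beta\ne0,\quad r=j_n/n^c .
$$

The left side determines $\beta$ and $r$, so they do not depend on $n$. Both $2^cr$ and $3^cr$ are integers, and $2^c$ and $3^c$ are coprime. Hence $r\in\mathbb N$.

Replace $P$ by the Dirichlet polynomial $P+\beta r^{-s}$. The new remainder is $o(r^{-\sigma})$, so either it vanishes identically or its integer $r$ is strictly larger. Starting from $P=0$, we therefore reach $\Phi'-P=O(N^{-\sigma})$ in at most $N$ steps.

By the Lemma, $\Phi'\in\mathcal D$. Its constant term is its limit $c$, so $\Phi'=c+\sum_{n\ge2}d_nn^{-s}$. Termwise integration on a half-plane of absolute convergence gives

$$
\Phi(s)=cs+\text{const}-\sum_{n\ge2}\frac{d_n}{\log n}\,n^{-s}.
$$

Thus $\Phi\in\mathcal G_\infty$.

### (e) ⇒ (b)

Let $g=n^{-\Phi}\in\mathcal A$ with $n\ge2$. Fix $M>0$ and $0<\varepsilon<2\pi/\log n$. Then

$$
\mu:=\min_{|w|=\varepsilon}|n^{-w}-1|>0 .
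$$

Choose $\delta>0$ such that $|g(u)-g(s)|<\mu n^{-M}$ whenever $s,u\in\mathbb C_+$ and $|u-s|<\delta$.

Suppose that $s,u\in A_M$, $|u-s|<\delta$ and $|\Phi(u)-\Phi(s)|\ge\varepsilon$. By the intermediate value theorem, some point $v$ of the segment $[s,u]\subset\mathbb C_+$ satisfies $|\Phi(v)-\Phi(s)|=\varepsilon$. Then

$$
|g(v)-g(s)|=|g(s)|\,\big|n^{-(\Phi(v)-\Phi(s))}-1\big|\ge n^{-M}\mu,
$$

contrary to the choice of $\delta$. So $\Phi$ is uniformly continuous on $A_M$. Since $\Phi\in\mathcal G_\infty$ by hypothesis, $\Phi\in\mathcal G_{\mathcal A}$.

### (b) ⇒ (a)

Let $f=\sum a_nn^{-s}\in\mathcal A$ and $g=f\circ\Phi$. Then $\|g\|_\infty\le\|f\|_\infty$, so we only need $g\in\mathcal A$. It suffices to show that $g$ is uniformly continuous and lies in $\mathcal D$, because the Lemma then gives convergence of its series on all of $\mathbb C_+$. Subtracting a constant, we may assume $a_1=0$.

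*Uniform continuity.* Let $\varepsilon>0$. By (1), there is $M>0$ such that $|f(w)|<\varepsilon$ for $\operatorname{Re}w\ge M$. Thus $\{|g|\ge\varepsilon\}\subset A_M$. On $A_M$, the function $g$ is a composition of uniformly continuous maps. Choose $\delta>0$ such that $|g(u)-g(s)|<\varepsilon$ whenever $s,u\in A_M$ and $|u-s|<\delta$.

Suppose that $s,u\in\mathbb C_+$, $|u-s|<\delta$ and $|g(u)-g(s)|\ge4\varepsilon$. By symmetry we may assume $|g(s)|\ge2\varepsilon$. Some $v\in[s,u]$ satisfies $|g(v)-g(s)|=\varepsilon$, and then $|g(v)|\ge\varepsilon$. So $s$ and $v$ both lie in $A_M$, contrary to the choice of $\delta$. Hence $g$ is uniformly continuous on $\mathbb C_+$.

*Membership in $\mathcal D$.* Write $\Phi(s)=cs+\varphi(s)$, and let $b$ be the constant term of $\varphi$. First note that

$$
F\circ\varphi\in\mathcal D\quad\text{whenever $F$ is holomorphic near $b$.} \tag{4}
$$

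Indeed, let $T_N$ be the Taylor polynomial of order $N$ of $F$ at $b$. Then $T_N\circ\varphi\in\mathcal D$, and

$$
F\circ\varphi-T_N\circ\varphi=O(|\varphi-b|^N)=O(2^{-N\sigma})=O(N^{-\sigma}),
$$

so the Lemma applies.

Suppose $c\ge1$. By (4), $n^{-\Phi}=(n^c)^{-s}n^{-\varphi}\in\mathcal D$ for every $n$. Since $\operatorname{Re}\Phi(s)=c\sigma+O(1)$, estimate (1) gives

$$
g-\sum_{n\le N}a_nn^{-\Phi}=O(N^{-\sigma}).
$$

By the Lemma, $g\in\mathcal D$.

Suppose $c=0$. Then (4) with $F=f$ gives $g\in\mathcal D$, provided $\operatorname{Re}b>0$. This inequality is clear if $\Phi$ is constant. Otherwise $\Phi-b\sim\beta m^{-s}$ with $\beta\neq0$ and $m\ge2$. Choose $t\in\mathbb R$ such that $\beta m^{-it}$ is real and negative. Then $\operatorname{Re}b>\operatorname{Re}\Phi(\sigma+it)>0$ for large $\sigma$.

This completes the proof of the Theorem. $\blacksquare$

## 4. Remarks and credits

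**Earlier theorems recovered.** The proof of (c) ⇒ (d) uses only that $n^{-\Phi}\in\mathcal D$, so it proves the structure theorem as stated in §1. Omitting the two continuity arguments leaves a proof of Bayart's theorem on $\mathcal H^\infty$.

**Convergence of the symbol.** The Theorem is unchanged if the definition of $\mathcal G_\infty$ requires the series of $\varphi$ to converge on all of $\mathbb C_+$. To see this, choose $R>0$ such that $\varphi$ is bounded on $\{\sigma\ge R\}$. On each disc $|s-(R+it)|<R$ we have $\operatorname{Re}\varphi\ge-2cR$. The Borel–Carathéodory inequality then bounds $\varphi$ on $|s-(R+it)|\le R-\varepsilon$, independently of $t$. So $\varphi$ is bounded on every $\mathbb C_\varepsilon$ with $\varepsilon>0$, and the Lemma applies.

**Borrowed ideas.** The finite-difference argument is the standard solution of Problem A6 of the 1971 Putnam competition (see [Co]). The reduction to that problem and the use of coprimality come from [GH]. The leading-term argument for $\operatorname{Re}b>0$ is also standard; compare [GH] and [BCGMS, §3].

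I claim no novelty for the statement of the Lemma. For $f\in\mathcal D$ it is contained in Bohr's theorem [Bo], and asymptotic Dirichlet expansions were studied in much greater generality by Mandelbrojt [Ma]. The kernel $K$ is a difference quotient of the kernels of first-order Riesz sums [HR]. Moving the partial sum to the left and the remainder to the right is the device used in Newman's proof of the prime number theorem [Ne].

## References

[ABGMN] R. M. Aron, F. Bayart, P. M. Gauthier, M. Maestre and V. Nestoridis, *Dirichlet approximation and universal Dirichlet series*, Proc. Amer. Math. Soc. 145 (2017), 4449–4464.

[An] V. Andersson, *Montel's theorem and composition operators for analytic almost periodic functions*, arXiv:2512.05800.

[Ba] F. Bayart, *Hardy spaces of Dirichlet series and their composition operators*, Monatsh. Math. 136 (2002), 203–236.

[BCGMS] F. Bayart, J. Castillo-Medina, D. García, M. Maestre and P. Sevilla-Peris, *Composition operators on spaces of double Dirichlet series*, Rev. Mat. Complut. 34 (2021); arXiv:1903.08429.

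[Bo] H. Bohr, *Über die gleichmäßige Konvergenz Dirichletscher Reihen*, J. Reine Angew. Math. 143 (1913), 203–211.

[CGR] M. D. Contreras, C. Gómez-Cabello and L. Rodríguez-Piazza, *Composition operators on the algebra of Dirichlet series*, arXiv:2311.18790.

[Co] K. Conrad, *The mean value theorem and integral powers*, expository note, kconrad.math.uconn.edu/blurbs/analysis/MVT-integral-powers.pdf.

[GH] J. Gordon and H. Hedenmalm, *The composition operators on the space of Dirichlet series with square summable coefficients*, Michigan Math. J. 46 (1999), 313–329.

[HR] G. H. Hardy and M. Riesz, *The General Theory of Dirichlet's Series*, Cambridge University Press, 1915.

[Ma] S. Mandelbrojt, *Séries adhérentes, régularisation des suites, applications*, Gauthier-Villars, 1952.

[Ne] D. J. Newman, *Simple analytic proof of the prime number theorem*, Amer. Math. Monthly 87 (1980), 693–696.
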